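\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem, geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{The Second Moment of Sums of Hecke Eigenvalues via the Large Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmichael evaluated the mean square of \(\sum_{x\leq n\leq 2x}\lambda_f(n)\) over the Hecke eigenforms \(f\) of large weight \(k\) for \(\mathrm{SL}_2(\mathbb Z)\), when \(k^2/(8\pi^2)\leq x\leq k^{12/5}\). We give a short proof of this theorem. An elementary large sieve inequality replaces the analysis of the off-diagonal terms, and one finite difference replaces the equidistribution argument that bounds the main term from below. The proof also gives a smaller error term and a larger lower bound, and the formula remains an asymptotic for \(x\leq k^{4-\epsilon}\).
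\end{abstract}

\maketitle

\section{Introduction}

Write \(\mathcal B_k\) for the set of Hecke eigenforms
\[f(z)=\sum_{n\geq1}\lambda_f(n)n^{(k-1)/2}e(nz),\qquad \lambda_f(1)=1,\]
among the holomorphic cusp forms of even weight \(k\) for \(\mathrm{SL}_2(\mathbb Z)\). These forms are pairwise orthogonal. Their eigenvalues are real and obey Deligne's bound \(|\lambda_f(n)|\leq d(n)\). This paper concerns the size of
\[\mathcal S(x,f)\coloneqq\sum_{x\leq n\leq 2x}\lambda_f(n)\]
for large \(k\), measured by the harmonic average
\[\langle A_f\rangle\coloneqq\sum_{f\in\mathcal B_k}h_fA_f,\qquad h_f\coloneqq\frac{\Gamma(k-1)}{(4\pi)^{k-1}\|f\|_{\mathrm{Pet}}^2}.\]
Here \(\|f\|_{\mathrm{Pet}}^2\) is the integral of \(y^k|f(u+iy)|^2\) over \(\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H\) against \(y^{-2}du\,dy\).

For a fixed form, the bound \(\mathcal S(x,f)\ll_f x^{1/3}\) is due to Hafner and Ivi\'c \cite{HI}. In the weight aspect, Xu and Zheng \cite{XZ} have bounded the low moments of sums of length at most \(k\), and Carmichael \cite{C1} showed that \(\langle\mathcal S(x,f)^2\rangle\asymp x\) for \(x=o(k^2/\log^6k)\). In the sequel \cite{C2}, Carmichael found that the second moment drops to \(x^{1/2+o(1)}\) for \(k^2/(8\pi^2)\leq x\leq k^{12/5-\epsilon}\). Our purpose is to give a simpler proof of the main theorem of \cite{C2}.

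\subsection{Statement of Results}

\begin{remark}
The weight \(k\) is always taken sufficiently large, and \(\kappa=k-1\). Implied constants may depend on \(\epsilon>0\) and on any subscripted parameter, but on nothing else.
\end{remark}

Following \cite{C2}, put
\[\omega(z)=(z^2-\kappa^2)^{1/2}-\kappa\arctan\big((z^2/\kappa^2-1)^{1/2}\big)-\pi/4\]
and
\[\Omega(n,x)=2\Big(32\pi^2-\frac{\kappa^2}{nx}\Big)^{-3/4}\sin\omega(4\pi\sqrt{2nx})-\Big(16\pi^2-\frac{\kappa^2}{nx}\Big)^{-3/4}\sin\omega(4\pi\sqrt{nx}).\]
For \(x\geq k^2/(8\pi^2)\) we have \(\Omega(n,x)\ll1\), so that
\begin{equation}\label{Mdef}
\mathcal M(x)\coloneqq\sum_{n\geq1}\frac{\Omega(n,x)^2}{n^{3/2}}\ll1.
\end{equation}

The first two theorems are \cite[Theorems 1.1 and 1.2]{C2}. They are not needed for the second moment, but each takes only a few extra lines.

\begin{theorem}\label{thmbound}
If \(x\geq k^2/(8\pi^2)\), then \(\mathcal S(x,f)\ll x^{1/3+\epsilon}\) for every \(f\in\mathcal B_k\).
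\end{theorem}

\begin{theorem}\label{thmmean}
For \(k^2/(8\pi^2)\leq x\leq k^4\),
\[\langle\mathcal S(x,f)\rangle=(-1)^{k/2}4\sqrt{2\pi}\,\Omega(1,x)x^{1/4}+\mathcal O(x^{1/2}k^{-1+\epsilon}).\]
\end{theorem}

The main result is the following.

\begin{theorem}\label{thmvar}
For \(k^2/(8\pi^2)\leq x\leq k^4\),
\[\langle\mathcal S(x,f)^2\rangle=32\pi x^{1/2}\mathcal M(x)+\mathcal O(x^{7/12}k^{-1/3+\epsilon}),\]
and
\[\exp\big(-8\sqrt{\log x}\big)\ll\mathcal M(x)\ll1.\]
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3]{C2} the range is \(k^2/(8\pi^2)\leq x\leq k^{12/5}\), the error is \(\mathcal O(x^{3/4}k^{-3/5+\epsilon}+k^{29/30+\epsilon})\), and the lower bound for \(\mathcal M(x)\) is \(\exp(-\log x/\log\log x)\). Theorem \ref{thmvar} contains that result, because \(x\gg k^2\) gives
\[x^{7/12}k^{-1/3}\ll k^{-1/15}\cdot x^{3/4}k^{-3/5},\]
and \(8\sqrt{\log x}\leq\log x/\log\log x\) for large \(x\). Our main term dominates the error whenever \(x\leq k^{4-\delta}\) with \(\delta>0\) fixed.
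\end{remark}

As in \cite{C2}, we begin by smoothing the sum and applying Vorono\"i summation. Carmichael then squares the whole dual sum and applies the Petersson formula. The resulting off-diagonal terms are treated by Poisson summation and stationary phase, with separate arguments before, near and after the turning point of the Bessel function. We use the Petersson formula only for the first \(k/100\) dual terms, where the off-diagonal is exponentially small. For the other terms an upper bound in mean square is enough, and the large sieve supplies one for arbitrary coefficients. This way of splitting a Vorono\"i series is familiar from the divisor problem; see for instance \cite{HB}.

We claim no novelty for the large sieve inequality itself, which belongs to the circle of results in \cite{DI} and \cite{Lam}. Our proof of it is the argument of Iwaniec that Duke \cite{Duke} used in weight one (see also \cite[Lemma 2.6]{HLW} for weight two), with the dependence on \(k\) made explicit. Apart from textbook facts about Bessel functions, the only results we quote are Deligne's bound and the formulae of Petersson and Vorono\"i.

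\section{Preliminaries}

\subsection{Bessel Functions}

We take from \cite[\S3.1, \S3.31, \S7.21]{Watson} the differential equation
\begin{equation}\label{ode}
z(zJ_\kappa'(z))'+(z^2-\kappa^2)J_\kappa(z)=0,
\end{equation}
the inequality \(|J_\kappa(z)|\leq(z/2)^\kappa/\kappa!\) for \(z\geq0\), and the formula
\begin{equation}\label{hankel}
z^{1/2}J_\kappa(z)=\sqrt{2/\pi}\cos(z-\kappa\pi/2-\pi/4)+o(1)\qquad(z\to\infty,\ \kappa\text{ fixed}).
\end{equation}
The next lemma is a form of Debye's approximation. We prove it by the Liouville--Green method \cite[Ch.~6]{Olver}, so that its uniformity is evident. Note that
\begin{equation}\label{omegaprime}
\omega'(z)=q/z,\quad\text{where }q=(z^2-\kappa^2)^{1/2}.
\end{equation}

\begin{lemma}\label{bessel}
Uniformly for \(z\geq\sqrt2\kappa\),
\[J_\kappa(z)\ll z^{-1/2}\quad\text{and}\quad zJ_\kappa'(z)=-\sqrt{2/\pi}\,q^{1/2}\sin\omega(z)+\mathcal O(z^{-1/2}).\]
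\end{lemma}

\begin{proof}
Let a dot denote \(d/d\omega=(z/q)\,d/dz\). We have \(q\asymp z\), \(\dot q=1+\kappa^2/q^2\ll1\) and \(\ddot q\ll1/z\). In terms of \(v=q^{1/2}J_\kappa(z)\), equation \eqref{ode} reads
\[\ddot v+v=\psi v,\qquad\psi=\frac{\ddot q}{2q}-\frac{\dot q^2}{4q^2}\ll z^{-2}.\]
The function \(E=e^{-i\omega}(v-i\dot v)\) never vanishes, as \(v\) is a non-trivial real solution. Moreover \(\dot E=-ie^{-i\omega}\psi v\) and \(|v|\leq|E|\), so \(\frac{d}{dz}\log E\ll z^{-2}\). Hence \(E=E_\infty(1+\mathcal O(1/z))\) for some \(E_\infty\) independent of \(z\).

Now let \(z\to\infty\) with \(\kappa\) fixed. Then \(\omega(z)=z-\kappa\pi/2-\pi/4+o(1)\), and comparing \(v=\operatorname{Re}(Ee^{i\omega})\) with \eqref{hankel} shows that \(E_\infty=\sqrt{2/\pi}\). Thus \(v-i\dot v=\sqrt{2/\pi}\,e^{i\omega}+\mathcal O(1/z)\) throughout our range. Both claims follow, since \(J_\kappa=q^{-1/2}v\) and \(zJ_\kappa'=q^{1/2}\dot v-\frac12q^{-1/2}\dot qv\).
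\end{proof}

\subsection{The Petersson Trace Formula}

With \(S(m,n;c)\) the Kloosterman sum, Petersson's formula \cite[Theorem 3.6]{Iwaniec} is
\[\langle\lambda_f(m)\lambda_f(n)\rangle=\delta_{mn}+2\pi(-1)^{k/2}\sum_{c\geq1}\frac{S(m,n;c)}{c}J_\kappa\Big(\frac{4\pi\sqrt{mn}}{c}\Big).\]
If \(\sqrt{mn}\leq k/100\), the Bessel factor is at most \((2\pi e\sqrt{mn}/(c\kappa))^\kappa\leq(3c)^{-\kappa}\) in absolute value. As \(|S(m,n;c)|\leq c\), we recover the well-known relation \cite[Lemma 2.1]{RS}
\begin{equation}\label{orth}
\langle\lambda_f(m)\lambda_f(n)\rangle=\delta_{mn}+\mathcal O(e^{-k})\qquad(mn\leq k^2/10^4).
\end{equation}
In particular \(\langle1\rangle\ll1\).

\subsection{A Large Sieve Inequality}

Write \(\|A_f\|_2=\langle|A_f|^2\rangle^{1/2}\).

\begin{lemma}[Large Sieve]\label{sieve}
For \(N\geq1\) and any real numbers \(a_n\),
\[\Big\|\sum_{n\leq N}a_n\lambda_f(n)\Big\|_2^2\ll\Big(1+\frac Nk\Big)\sum_{n\leq N}a_n^2.\]
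\end{lemma}

\begin{proof}
Let \(A_f=\sum_{n\leq N}a_n\lambda_f(n)\) and \(V=\langle A_f^2\rangle\), and form the cusp form
\[g(z)=\sum_{f\in\mathcal B_k}h_fA_ff(z)=\sum_{n\geq1}b_nn^{\kappa/2}e(nz),\qquad b_n=\langle A_f\lambda_f(n)\rangle.\]
Then \(V=\sum_{n\leq N}a_nb_n\), while orthogonality gives \(\|g\|_{\mathrm{Pet}}^2=(4\pi)^{-\kappa}\Gamma(\kappa)V\). Put \(Y=(\kappa-1)/(8\pi N)\). We estimate from both sides the integral
\[I=\int_Y^\infty\int_0^1y^k|g(u+iy)|^2\,\frac{du\,dy}{y^2}=(4\pi)^{-\kappa}\sum_{n\geq1}b_n^2\int_{4\pi nY}^\infty e^{-s}s^{\kappa-1}ds,\]
where the second expression comes from Parseval's identity.

For \(n\leq N\) we have \(\int_0^{4\pi nY}e^{-s}s^{\kappa-1}ds\leq4\pi NY\,\Gamma(\kappa-1)=\frac12\Gamma(\kappa)\). Therefore
\[I\geq\tfrac12(4\pi)^{-\kappa}\Gamma(\kappa)\sum_{n\leq N}b_n^2.\]

For the upper bound, fix \(z\in\mathbb H\) and count the \(\gamma\in\mathrm{PSL}_2(\mathbb Z)\) for which \(\gamma z\) lies in the strip \(0\leq u<1\), \(y>Y\). Such a \(\gamma\) is determined by its bottom row \(\pm(c,d)\), and the number \(\zeta=(cz+d)/\sqrt{\operatorname{Im}z}\) satisfies \(|\zeta|^2=1/\operatorname{Im}\gamma z<1/Y\). For two distinct such elements, \(|\operatorname{Im}(\zeta\overline{\zeta'})|=|cd'-c'd|\geq1\), so the lines \(\mathbb R\zeta\) and \(\mathbb R\zeta'\) meet at an angle greater than \(Y\). The count is therefore at most \(1+\pi/Y\). Since \(y^k|g|^2\) is invariant, it follows that
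\[I\leq(1+\pi/Y)\|g\|_{\mathrm{Pet}}^2.\]

Together these bounds give \(\sum_{n\leq N}b_n^2\ll(1+N/k)V\). By Cauchy--Schwarz, \(V^2\ll(1+N/k)V\sum_{n\leq N}a_n^2\), which is the assertion.
\end{proof}

\subsection{A Vorono\"i Summation Formula}

For \(w\in C_c^\infty(0,\infty)\) and \(f\in\mathcal B_k\), Vorono\"i's formula (\cite[p.~83]{IK}, \cite[Theorem A.4]{KMV}) is
\begin{equation}\label{vor}
\sum_{n\geq1}\lambda_f(n)w(n)=(-1)^{k/2}\sum_{n\geq1}c_n\lambda_f(n),\qquad c_n=2\pi\int_0^\infty w(t)J_\kappa(4\pi\sqrt{nt})\,dt.
\end{equation}
We apply it to a smoothing of \([x,2x]\) at scale \(H\). The coefficients \(c_n\) will be compared with
\[\alpha_n\coloneqq4\sqrt{2\pi}\,x^{1/4}n^{-3/4}\Omega(n,x).\]

\begin{lemma}\label{dual}
Let \(x\geq k^2/(8\pi^2)\) and \(1\leq H\leq x/3\). There are real numbers \(c_n\), independent of \(f\), with the following properties.
\begin{enumerate}[label=(\roman*)]
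\item\label{di} \(\mathcal S(x,f)=(-1)^{k/2}\sum_{n\geq1}c_n\lambda_f(n)+\mathcal O(Hx^\epsilon)\) for all \(f\in\mathcal B_k\).
\item\label{dii} \(c_n=\alpha_n+\mathcal O(H(nx)^{-1/4})\).
\item\label{diii} \(c_n\ll_Bx^{1/4}n^{-3/4}(1+nH^2/x)^{-B}\) for every \(B\geq0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth \(w\) that vanishes outside \([x,2x]\), equals \(1\) on \([x+H,2x-H]\), and has \(w^{(j)}\ll_jH^{-j}\) for \(j\geq0\). Thus \(\int|w^{(j)}|\ll_jH^{1-j}\) for \(j\geq1\). Define \(c_n\) by \eqref{vor}. Deligne's bound then gives \ref{di}.

Fix \(n\), and for \(x\leq t\leq2x\) set
\[K(t)=J_\kappa(4\pi\sqrt{nt}),\qquad Q(t)=16\pi^2nt-\kappa^2,\qquad r(t)=4t/Q(t).\]
Here \(4\pi\sqrt{nt}\geq\sqrt2\kappa\), so \(Q\asymp nx\) and \(r^{(j)}\ll_jn^{-1}x^{-j}\). Equation \eqref{ode} becomes
\begin{equation}\label{odet}
K=-r\,(tK')'.
\end{equation}
Lemma \ref{bessel} gives \(K\ll(nx)^{-1/4}\) and
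\[2\pi rtK'=-G+\mathcal O(n^{-1}(nx)^{-1/4}),\quad\text{where }G(t)=4\sqrt{2\pi}\,t\,Q(t)^{-3/4}\sin\omega(4\pi\sqrt{nt}).\]
By definition \(G(2x)-G(x)=\alpha_n\) and \(G\ll x^{1/4}n^{-3/4}\). By \eqref{omegaprime} we also have \(G'\ll(nx)^{-1/4}\).

Insert \eqref{odet} into \(c_n=2\pi\int wK\) and integrate by parts. Since \(\int|w'|\ll1\) and \(\int|(tr'w)'|\ll1/n\), we find
\[c_n=2\pi\int w'rtK'-2\pi\int(tr'w)'K=-\int w'G+\mathcal O(n^{-1}(nx)^{-1/4}).\]
This shows that \(c_n\ll x^{1/4}n^{-3/4}\), which is \ref{diii} for \(n\leq x/H^2\). It also proves \ref{dii}, because
\[-\int w'G=\int_x^{2x}wG'=G(2x)-G(x)+\mathcal O(H(nx)^{-1/4}).\]

Finally, \eqref{odet} gives \(\int wK=\int(\mathcal L^Aw)K\) for each integer \(A\geq1\), where \(\mathcal Lw=-(t(rw)')'\). By Leibniz's rule,
\[\int|\mathcal L^Aw|\ll_A\Big(\frac xn\Big)^A\sum_{j=0}^{2A}x^{j-2A}\int|w^{(j)}|\ll_AH\Big(\frac{x}{nH^2}\Big)^A.\]
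Multiplying by the bound for \(K\) yields \(c_n\ll_Ax^{1/4}n^{-3/4}(x/(nH^2))^{A-1/2}\). This is \ref{diii} for \(n>x/H^2\).
\end{proof}

\section{A Pointwise Bound: Proof of Theorem \ref{thmbound}}

This section and the next follow \cite{C2}, with Lemma \ref{dual} as the input.

\begin{proof}[Proof of Theorem \ref{thmbound}]
Lemma \ref{dual} with \(H=x^{1/3}\) and \(B=1\), together with Deligne's bound, gives
\[\mathcal S(x,f)\ll x^{1/4}\sum_{n\geq1}\frac{d(n)}{n^{3/4}(1+nx^{-1/3})}+x^{1/3+\epsilon}\ll x^{1/3+\epsilon}.\qedhere\]
\end{proof}

\section{The First Moment: Proof of Theorem \ref{thmmean}}

\begin{proof}[Proof of Theorem \ref{thmmean}]
Assume \(\epsilon<1/2\) and use Lemma \ref{dual} with \(H=x^{1/2}k^{-1+\epsilon}\), so that \(x/H^2=k^{2-2\epsilon}\). By \ref{diii} with \(B\) large, the terms \(n>k^2/10^4\) in \ref{di} total \(\mathcal O(1)\). Averaging the remaining terms by \eqref{orth} leaves \(c_1+\mathcal O(1)\). Now \ref{dii} gives
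\[\langle\mathcal S(x,f)\rangle=(-1)^{k/2}\alpha_1+\mathcal O(Hx^\epsilon).\]
Since \(Hx^\epsilon\leq x^{1/2}k^{-1+5\epsilon}\) and \(\epsilon\) is arbitrary, the theorem follows.
\end{proof}

\section{The Second Moment: Proof of Theorem \ref{thmvar}}

Let \(M=k/100\), and define the short sum
\[P_f=\sum_{n\leq M}\alpha_n\lambda_f(n).\]
The theorem rests on two lemmas. The first says that \(P_f\) approximates \(\mathcal S(x,f)\), up to sign, in mean square.

\begin{lemma}[Approximation by a Short Sum]\label{approx}
If \(x\geq k^2/(8\pi^2)\), then
\[\big\|(-1)^{k/2}\mathcal S(x,f)-P_f\big\|_2\ll x^{1/3+\epsilon}k^{-1/3}.\]
\end{lemma}

\begin{lemma}[Lower Bound for the Main Term]\label{lower}
If \(x\geq k^2/(8\pi^2)\), then
\[\mathcal M(x)\gg\exp\big(-8\sqrt{\log x}\big).\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmvar}, assuming Lemmas \ref{approx} and \ref{lower}]
The bounds for \(\mathcal M(x)\) are \eqref{Mdef} and Lemma \ref{lower}. From \eqref{orth} and \(\alpha_n\ll x^{1/4}n^{-3/4}\) we get
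\[\|P_f\|_2^2=\sum_{n\leq M}\alpha_n^2+\mathcal O(x^{1/2}k^{1/2}e^{-k})=32\pi x^{1/2}\mathcal M(x)+\mathcal O(x^{1/2}k^{-1/2}).\]
In particular \(\|P_f\|_2\ll x^{1/4}\). Let \(R\) be the norm estimated in Lemma \ref{approx}. As \(x\leq k^4\), we have \(R\ll x^{1/4+\epsilon}\), and the triangle inequality gives
\[\big|\langle\mathcal S(x,f)^2\rangle-\|P_f\|_2^2\big|\leq R\,(2\|P_f\|_2+R)\ll x^{7/12+2\epsilon}k^{-1/3}.\]
This error absorbs \(x^{1/2}k^{-1/2}\). Since \(x^{2\epsilon}\leq k^{8\epsilon}\) and \(\epsilon\) is arbitrary, the proof is complete.
\end{proof}

\subsection{The Remainder: Proof of Lemma \ref{approx}}

\begin{proof}[Proof of Lemma \ref{approx}]
Take \(H=(x/k)^{1/3}\) in Lemma \ref{dual}. Then
\[(-1)^{k/2}\mathcal S(x,f)-P_f=\sum_{n\leq M}(c_n-\alpha_n)\lambda_f(n)+\sum_{n>M}c_n\lambda_f(n)+\mathcal O(Hx^\epsilon),\]
so it suffices to show that each sum on the right has norm \(\ll H\). By Lemma \ref{sieve} and \ref{dii}, the first has norm
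\[\ll H\Big(\sum_{n\leq M}(nx)^{-1/2}\Big)^{1/2}\ll H(k/x)^{1/4}\ll H.\]
Cut the second into blocks \(N<n\leq2N\), where \(N=M,2M,4M,\ldots\) By Lemma \ref{sieve} and \ref{diii},
\[\Big\|\sum_{N<n\leq2N}c_n\lambda_f(n)\Big\|_2\ll\Big(\frac Nk\Big)^{1/2}\frac{x^{1/4}N^{-1/4}}{1+NH^2/x}=\frac{x^{1/4}}{k^{1/2}}\cdot\frac{N^{1/4}}{1+NH^2/x}.\]
The right-hand side decreases geometrically as \(N\) moves away from \(x/H^2\) in either direction. Its sum over all blocks is therefore
\[\ll\frac{x^{1/4}}{k^{1/2}}\Big(\frac{x}{H^2}\Big)^{1/4}=\Big(\frac{x}{kH}\Big)^{1/2}=H.\qedhere\]
\end{proof}

\subsection{The Main Term: Proof of Lemma \ref{lower}}

Put \(\theta(\xi)=\omega(4\pi\sqrt{\xi x})\). If \(\mathcal M(x)\) were very small, a telescoping sum would force \(\theta(n)\) close to \(\pi\mathbb Z\) at the first multiples of a large power of \(2\). We rule this out by finding a finite difference of these values that is close to \(\pm1\). Differencing in this way is a classical device in the study of integer points near curves; compare \cite{HS}.

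\begin{proof}[Proof of Lemma \ref{lower}]
Write \(\mathcal M=\mathcal M(x)\), and let \(p=\lceil\sqrt{\log x}\,\rceil\) and \(D=2^{5p}\). Note that \(p\to\infty\) with \(k\).

Set \(U(n)=(16\pi^2-\kappa^2/(nx))^{-3/4}\sin\theta(n)\), so that \(|U(n)|\asymp|\sin\theta(n)|\) and
\[\Omega(n,x)=2^{1/4}U(2n)-U(n).\]
Telescoping, and using \(|\Omega(m,x)|\leq\mathcal M^{1/2}m^{3/4}\), we obtain
\[\big|D^{1/4}U(Dn)-U(n)\big|=\Big|\sum_{0\leq j<5p}2^{j/4}\Omega(2^jn,x)\Big|\leq\mathcal M^{1/2}n^{3/4}D.\]
With \(\phi(\xi)=\theta(D\xi)\), it follows that for every integer \(n\geq1\),
\begin{equation}\label{small}
|\sin\phi(n)|\ll D^{-1/4}+\mathcal M^{1/2}(Dn)^{3/4}.
\end{equation}

Next we compute \(\phi^{(p)}\). Let \(a=\kappa^2/(16\pi^2x)\leq1/2\). By \eqref{omegaprime},
\[\phi'(\xi)=2\pi\sqrt{Dx}\;\xi^{-1/2}\Big(1-\frac{a}{D\xi}\Big)^{1/2}=2\pi\sqrt{Dx}\,\big(\xi^{-1/2}+\rho(\xi)\big),\]
where \(\rho\) is holomorphic and \(\mathcal O(D^{-1}|\xi|^{-3/2})\) in the half-plane \(\operatorname{Re}\xi\geq1\). For real \(\xi\geq2\), Cauchy's estimate on a circle of radius \(\xi/2\) gives
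\[\rho^{(p-1)}(\xi)\ll2^p(p-1)!\,D^{-1}\xi^{-1/2-p}.\]
The corresponding derivative of \(\xi^{-1/2}\) is \(\pm\gamma\xi^{1/2-p}\), where \(\gamma=\prod_{j=1}^{p-1}(j-\frac12)\) lies between \(2^{1-p}(p-1)!\) and \((p-1)!\). Defining \(T>0\) by \(T^{p-1/2}=2\pi\gamma\sqrt{Dx}\), we conclude that
\[|\phi^{(p)}(\xi)|=(T/\xi)^{p-1/2}\big(1+\mathcal O(4^p/D)\big)\qquad(\xi\geq2).\]
Since \(\log x=p^2+\mathcal O(p)\), we have \(\log T=p/2+\mathcal O(\log p)\). In particular \(p^2/T\to0\), and so \(|\phi^{(p)}(\xi)|=1+o(1)\) for \(T\leq\xi\leq T+p+1\).

Let \(m=\lceil T\rceil\). By the mean value theorem for finite differences, there is \(\xi\in[m,m+p]\) with
\[\sum_{l=0}^p(-1)^{p-l}\binom pl\phi(m+l)=\phi^{(p)}(\xi)=\pm1+o(1).\]
Take the sine of both sides. The inequality \(|\sin(s\pm t)|\leq|\sin s|+|\sin t|\) and \eqref{small} give
\[\frac12\leq\sum_{l=0}^p\binom pl|\sin\phi(m+l)|\ll2^pD^{-1/4}+2^p\mathcal M^{1/2}(DT)^{3/4}.\]
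The first term on the right is \(2^{-p/4}=o(1)\). Hence
\[\mathcal M\gg4^{-p}(DT)^{-3/2}=\exp\Big(-\Big(\frac{19}{2}\log2+\frac34+o(1)\Big)p\Big).\]
As \(\frac{19}2\log2+\frac34<8\), the lemma follows.
\end{proof}

\end{document}
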